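# Sharp bounds for vertex connectivity in terms of Lin–Lu–Yau curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu and You proved that a connected non-complete graph has connectivity $k\ge\delta\kappa_2$, where $\delta$ is the minimum degree and $\kappa_2$ is the infimum of the Lin–Lu–Yau curvature over pairs at distance two. We find the optimal form of this inequality for graphs of given maximum degree. For regular graphs of small curvature it gains a factor of about two. We also show that the bound improves by an unbounded factor when neighbourhoods overlap little, and we determine this factor asymptotically. Finally, we give a curvature criterion for $k=\delta$, show that positively curved regular graphs of degree at least 9 are 4-connected, and determine the connectivity of the amply regular graphs considered by Chen, Liu and You.

## 1. Introduction

Throughout, $G$ is simple, connected, locally finite and not complete. We write $k$ for its vertex connectivity and $\delta,\Delta$ for the minimum and supremum of its degrees. Let $\kappa(x,y)$ be the Lin–Lu–Yau curvature [9], and let $\kappa_i$ be its infimum over pairs at distance $i$. Then $\kappa_2\ge\kappa_1$. Put
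$$R=\delta\kappa_2,\qquad D=\delta+1 .$$
Let $\alpha$ and $\beta$ be the suprema of the number of common neighbours of two vertices at distance 1 and 2, respectively, and let $c=\max\{\alpha,\beta\}$.

### Known results

The main theorem of Chen, Liu and You [1, Theorem 1.1] is
$$k\ge R. \tag{1}$$
They also proved $k\ge 2R-\beta$ and
$$k\ge M-\beta,\qquad\text{where } M=(1+2\kappa_1)\delta-2\alpha-2. \tag{2}$$
A $d$-regular graph is *amply regular* if all pairs at distance 1 and 2 have exactly $\alpha$ and $\beta$ common neighbours, respectively. For such graphs with $\beta\ge\max\{\alpha,2\}$ they deduced
$$k\ge d-2\left\lfloor\frac{\alpha^2-\alpha}{\beta-1}\right\rfloor-\beta+2. \tag{3}$$

The only later improvement of (1) that I know of is due to Brooks, Johnson, Linz, Liu, Lu and Vaughn [2]: a $d$-regular graph with $d\ge3$ and positive curvature on every edge is 3-connected. The papers [3, 4, 5] concern edge-connectivity. In particular, amply regular graphs with $\beta\ge2$ are $d$-edge-connected [5]. The equality $k=d$ is known for finite strongly regular graphs [6], $(0,2)$-graphs [7] and distance-regular graphs [8].

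Spectral bounds on connectivity (see [11, 12]) can be combined with the fact that the normalized spectral gap is at least $\kappa_1$. This route is not available for $\kappa_2$: the graph $K_n\square K_2$ has $\kappa_2>1/2$ and normalized spectral gap $2/n$.

### New results

For every $1\le k\le\delta$, the join $2K_{D-k}\vee K_k$ attains (1). Any improvement must therefore use a further parameter. Our first theorem gives the optimal improvement in terms of $\Delta$.

**Theorem 1.** *Suppose $\Delta<\infty$ and $k\le D/2$, and put $b=2R-k$. Then $b\le k$ and*
$$b(D-b)\le k(\Delta-D+k). \tag{4}$$
*Conversely, let $1\le b\le k\le D/2$, with $b,k,D$ integers and $b(D-b)\ge k(k-1)$. Then there is a graph with minimum degree $\delta$, connectivity $k$ and $2R=k+b$ whose maximum degree is the least integer allowed by (4).*

The assertion $b\le k$ is exactly (1), and (4) strengthens it whenever $\Delta<2(D-k)$. The side conditions are natural. If $b(D-b)<k(k-1)$, then (4) holds for every $\Delta\ge\delta$. If $k>D/2$ and $k\delta$ is even, then even regular graphs attain (1) (Section 8.1).

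A simpler bound, valid for all $k$ when $R>0$, is
$$k\ge\frac{2D}{\Delta+2R}\,R. \tag{5}$$
For $d$-regular graphs it reads $k\ge\frac{2\kappa_2}{1+2\kappa_2}(d+1)$, compared with $k\ge\kappa_2d$ in (1).

The next theorem improves (1) by an unbounded factor. With $N(v)$ and $N[v]$ denoting open and closed neighbourhoods, define the *overlap*
$$\rho=\sup_{v\ne w}\frac{|N[v]\cap N(w)|}{|N[v]|}\le\min\Big\{1,\frac{c+1}{D}\Big\}.$$

**Theorem 2.** *If $R>0$, then*
$$\text{(a)}\quad k\ge\min\Big\{\frac D2,\ \frac{R}{\rho+R/D}\Big\},\qquad\qquad \text{(b)}\quad k\ge\min\Big\{\delta,\ \frac{D}{2(c+1)}\,R\Big\}.$$
*For every $\theta\in(0,1)$ there is a sequence of graphs with $\rho\to\theta$ along which (a) is asymptotically an equality and (b) is tight up to a factor $4+o(1)$.*

In particular, $R\ge2(c+1)$ forces $k=\delta$, whereas (1) needs $R>\delta-1$ for this conclusion.

For non-negatively curved graphs, (2) gives $k\ge\delta-2\alpha-\beta-2$. When $c$ is small we remove the loss entirely, even for negative curvature.

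**Theorem 3.** *If $c\le\delta/2$ and $M\ge3$, then*
$$k\ge\min\Big\{\delta,\ 1+\frac{M(M-3)}{3c}\Big\}.$$
*Consequently, if $0<\eta\le\frac12$, $\kappa_1\ge-\frac12+\eta$ and $\delta\ge2(c+1)/\eta^2$, then $k=\delta$. The constant $-\frac12$ is optimal: for every $\eta>0$ there is a graph with $\kappa_1\ge-\frac12-\eta$, $c\le\eta\delta$ and $k\le\eta\delta$.*

The last two theorems improve the result of [2] and the bound (3).

**Theorem 4.** *A $d$-regular graph with $d\ge9$ and positive curvature on every edge is 4-connected. For every odd $d\ge9$ there is such a graph with $k=4$.*

**Theorem 5.** *An amply regular graph of degree $d$ with $\beta\ge\max\{\alpha,2\}$ has $k=d$.*

I do not claim that the degree 9 in Theorem 4 is optimal, and Theorem 5 leaves open the case $\alpha>\beta$.

The proof of (1) shows that two vertices at distance two on opposite sides of a minimum cut send many edges into the cut. The main new tool here is a minimum principle (Lemma 6), which transfers this to the whole neighbourhoods of a suitably chosen pair. All sharpness claims are proved in Section 8.

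## 2. Preliminaries

Let $d_v$ be the degree of $v$. Let $\mu_v^\varepsilon$ put mass $1-\varepsilon$ on $v$ and mass $\varepsilon/d_v$ on each neighbour. With $W$ the 1-Wasserstein distance,
$$\kappa(x,y)=\lim_{\varepsilon\to0}\frac{\operatorname{dist}(x,y)-W(\mu_x^\varepsilon,\mu_y^\varepsilon)}{\varepsilon\operatorname{dist}(x,y)}.$$
Put $Lf(v)=\frac1{d_v}\sum_{w\sim v}(f(w)-f(v))$. Münch and Wojciechowski [10, Theorem 2.1] proved that, for $x\neq y$,
$$\operatorname{dist}(x,y)\,\kappa(x,y)=\inf\{Lf(x)-Lf(y): f\text{ is 1-Lipschitz},\ f(y)-f(x)=\operatorname{dist}(x,y)\}. \tag{6}$$

In Sections 3–7 we fix a partition $V(G)=X\sqcup S\sqcup Y$ with $|S|=k$, with $X$ and $Y$ non-empty, and with no edge between $X$ and $Y$. We use the following notation.

- For any vertex $v$, let $S_v=N(v)\cap S$ and $a(v)=|S_v|$.
- For $u\in S$, let $P_u=N(u)\cap X$ and $Q_u=N(u)\cap Y$, of sizes $p_u$ and $q_u$. Both sets are non-empty, since $S$ is a minimum cut.
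- $X_i$ and $Y_i$ are the sets of vertices of $X$ and $Y$ at distance $i$ from $S$.
- $F$ equals $-\operatorname{dist}(\cdot,S)$ on $X$ and $\operatorname{dist}(\cdot,S)$ elsewhere. It is 1-Lipschitz.
- $\varphi(z)=z(D-z)$.

## 3. A minimum principle

Among all pairs $x\in X$, $y\in Y$ at distance 2, fix one that minimizes $a(x)+a(y)$. Put
$$A=a(x),\quad B=a(y),\quad m=A+B,\quad \ell=\min\{k,m\}.$$
Every vertex of $X_1\cup Y_1$ is at distance 2 from a vertex on the other side of $S$. Hence
$$a(v)\ge m-k\qquad(v\in X_1\cup Y_1). \tag{7}$$
Define
$$E_x=\sum_{v\in N[x]\cap X}a(v),\qquad E_y=\sum_{v\in N[y]\cap Y}a(v),\qquad \Phi=\delta\Big(\frac{E_x}{d_x}+\frac{E_y}{d_y}\Big).$$

**Lemma 6.** *We have $m\ge2R$ and*
$$\Phi\ge\varphi(A)+\varphi(B)-\ell(m-2R). \tag{8}$$

*Proof.* For $x'\in N[x]$ and $y'\in N[y]$ put
$$\sigma(x',y')=\operatorname{dist}(x',y')-2+\mathbf 1_S(x')+\mathbf 1_S(y').$$
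This is a non-negative integer. Let $\pi_\varepsilon$ be an optimal coupling of $\mu_x^\varepsilon$ and $\mu_y^\varepsilon$. Then
$$0\le\lim_{\varepsilon\to0}\frac1\varepsilon\int\sigma\,d\pi_\varepsilon=\frac A{d_x}+\frac B{d_y}-2\kappa(x,y)\le\frac{m-2R}{\delta}. \tag{9}$$
This proves $m\ge2R$. Since $m\le 2k$, it also recovers (1).

Let $g=a$ on $X$ and $g=A$ on $S$. Let $h=a$ on $Y$ and $h=B$ on $S$. We claim that
$$m-g(x')-h(y')\le\ell\,\sigma(x',y')\qquad(x'\in N[x],\ y'\in N[y]). \tag{10}$$

- If $x',y'\in S$, the left side is 0.
- If $x'\in S$ and $y'\in Y$, the left side is $B-a(y')\le\ell$, so only $\sigma=0$ needs attention. In that case $x\sim x'\sim y'$, and the choice of $(x,y)$ gives $a(y')\ge B$. The case $x'\in X$, $y'\in S$ is symmetric.
- Let $x'\in X$ and $y'\in Y$. If $\sigma=0$, then (10) is the minimality of $m$. If $\sigma\ge2$, use $m\le2\ell$. If $\sigma=1$, a path of length 3 joins $x'$ to $y'$ through $S$, so $x'\in X_1$ or $y'\in Y_1$. By (7) the left side is at most $k$. It is also at most $m$.

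This proves (10). The integral of its left side against $\pi_\varepsilon$ is $-\varepsilon(Lg(x)+Lh(y))$. So (9) gives
$$Lg(x)+Lh(y)\ge-\frac{\ell(m-2R)}{\delta} .$$
Since $|N[x]\cap X|=d_x+1-A$ and $A\ge1$,
$$Lg(x)=\frac{E_x}{d_x}-A\Big(1-\frac{A-1}{d_x}\Big)\le\frac{E_x}{d_x}-\frac{\varphi(A)}\delta .$$
The same holds at $y$, and (8) follows. ∎

The sum $E_x+E_y$ counts distinct edges with one end in $S$. Also $E_x\le\sum_{w\in S}|N[x]\cap N(w)|\le k\rho(d_x+1)$, and likewise for $y$. Therefore
$$\Phi\le k\Delta,\qquad \Phi\le2k\rho D\le2k(c+1). \tag{11}$$
Since $A,B\le\ell$, we have $\varphi(A)+\varphi(B)\ge m(D-\ell)$. Thus (8) gives $\Phi\ge2R(D-\ell)+(m-2R)(D-2\ell)$, and so
$$\Phi\ge2R(D-\ell)\qquad\text{if }\ell\le D/2. \tag{12}$$

For $k\le D/2$ and $R>0$, (11) and (12) give $k\Delta\ge2R(D-k)$, which is (5). For $k>D/2$ the same inequality follows from $k\ge R$ and $\Delta\ge\delta\ge2(D-k)$.

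## 4. Proof of inequality (4)

We must show that
$$k\Delta\ge\varphi(k)+\varphi(b). \tag{13}$$
This is clear if $b\le0$, so assume $b>0$. Put $t=m-k$. Then $0<b\le t\le k\le D/2$. Also $A,B\in[t,k]$ and $A+B=k+t$. By concavity,
$$\varphi(A)+\varphi(B)\ge\varphi(k)+\varphi(t)=\varphi(k)+\varphi(b)+(t-b)(D-t-b). \tag{14}$$
Here $\ell=k$ and $m-2R=t-b$. If $D-t-b\ge k$, then (8), (11) and (14) give (13). So assume from now on that
$$k+t+b>D. \tag{15}$$

**Step 1.** By (15), $2t>k$. By (7), every vertex of $X_1$ then has a common neighbour with every vertex of $Y_1$. Hence $A=\min_{X_1}a$ and $B=\min_{Y_1}a$. Put
$$e_X=\max\{0,\,D-A-|X_1|\},\qquad e_Y=\max\{0,\,D-B-|Y_1|\}.$$
Counting the edges that leave $S$ gives
$$k\Delta\ge A|X_1|+B|Y_1|\ge\varphi(A)+\varphi(B)-Ae_X-Be_Y. \tag{16}$$
The vertex $x$ has at least $e_X$ neighbours in $X_2$, and $y$ has at least $e_Y$ in $Y_2$. Applying (6) to $F$ gives
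$$\frac{k+b}\delta\le\frac{A-e_X}{d_x}+\frac{B-e_Y}{d_y}.$$
Each term on the right is at most $k/\delta$, so both are positive. We may therefore replace $d_x$ and $d_y$ by $\delta$, which gives
$$e_X+e_Y\le t-b. \tag{17}$$

**Step 2.** Suppose $e_X>0$, and let $z\in X_2$ be a neighbour of $x$. Every $u\in S_x$ is at distance 2 from $z$, so
$$\frac{k+b}{\delta}\le LF(z)-LF(u)\le\frac{|X_1|}\delta+\frac{p_u-q_u}{d_u}.$$
Using $|X_1|<D-A$, $A\ge t$, (15) and $d_u\ge\delta$, we obtain
$$p_u-q_u>k+b+A-D>0\qquad(u\in S_x). \tag{18}$$
Symmetrically, $e_Y>0$ implies $q_u>p_u$ for all $u\in S_y$. Since $S_x\cap S_y\ne\emptyset$, one of $e_X,e_Y$ vanishes. By symmetry, assume $e_Y=0$.

**Step 3.** If $e_X=0$ or $A\le D-t-b$, then (14), (16) and (17) give (13). We show that the remaining case, $e_X>0$ and $A>D-t-b$, cannot occur.

In that case (18) and $p_u\le|X_1|<D-A$ give $q_u<D-A-k+t$ for all $u\in S_x$. Each vertex of $Y_1$ has at least $A+B-k=t$ neighbours in $S_x$. Moreover $|Y_1|\ge D-B=D-k-t+A$. Counting the edges between $S_x$ and $Y_1$ gives
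$$t(D-k-t+A)<A(D-A-k+t),$$
that is, $(A-t)(D-k-A-t)>0$. But $A\ge t$ and $A+t>D-b\ge D-k$, a contradiction. ∎

## 5. The bounds in Theorems 2 and 3

We use a standard count of Kővári–Sós–Turán type. If $a$ has mean $\bar a$ on a finite vertex set $Z$, then convexity and counting ordered pairs in $S$ give
$$|Z|\,\bar a(\bar a-1)\le\sum_{v\in Z}a(v)(a(v)-1)\le ck(k-1). \tag{19}$$

**Lemma 7.** *If $k<\delta$ and $c\le\delta/2$, there are $k$ vertex-disjoint paths $x_u\,u\,y_u$ $(u\in S)$ with $x_u\in X$ and $y_u\in Y$.*

*Proof.* We first show $|X|\ge k$. We may assume $j=|X|$ is finite. Since $k<\delta$, we have $j\ge2$. Choose $\delta$ neighbours of each vertex of $X$. This gives $j$ subsets of $X\cup S$ with pairwise intersections of size at most $\delta/2$. By Cauchy–Schwarz,
$$\frac{(j\delta)^2}{j+k}\le j\delta+j(j-1)\frac\delta2 .$$
Thus $(j+k)(j+1)\ge2j\delta\ge2j(k+1)$. This says $(j-1)(j-k)\ge0$, so $j\ge k$.

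Suppose some $U\subseteq S$ had fewer than $|U|$ neighbours in $X$. Then $(S\setminus U)\cup(N(U)\cap X)$ would have fewer than $k$ vertices and would separate the non-empty set $X\setminus N(U)$ from $Y$. This is impossible, so Hall's theorem gives a matching of $S$ into $X$. The same argument applies to $Y$. ∎

**Proof of Theorem 2.** (a) If $k\le D/2$, then (11) and (12) give $k\rho D\ge R(D-k)$, which rearranges to the claim.

(b) Assume $k<\delta$. We must show $2k(c+1)\ge RD$. If $c>\delta/2$, this follows from (1). If $\ell\le D/2$, it follows from (11) and (12).

In the remaining case, $c\le\delta/2$ and $m>D/2$. Apply (19) to the $2k$ vertices $x_u,y_u$ of Lemma 7. They have $\bar a\ge m/2\ge1$, so $m(m-2)\le2c(k-1)$. Also $m=|S_x\cup S_y|+|S_x\cap S_y|\le k+c$. Hence
$$2k(c+1)\ge m^2\ge 2R\cdot\frac D2=RD. \qquad ∎$$

**Proof of Theorem 3.** Assume $k<\delta$, and let $v\,u\,w$ be one of the paths of Lemma 7, with $v\in X$. We first derive the edge estimate used in the proof of [1, Theorem 1.3]. The function equal to 0 on $N[v]\cap X$, to 2 on $Y$ and to 1 elsewhere is 1-Lipschitz. By (6),
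$$\kappa_1\le\frac{a(v)}{d_v}+\frac{1+\alpha-q_u}{d_u}.$$
Add the symmetric inequality for $w$, and use $p_u+q_u=d_u-a(u)$. The result is
$$1+2\kappa_1\le\frac{a(v)+a(u)+a(w)+2\alpha+2}{\delta},$$
that is, $a(v)+a(u)+a(w)\ge M$. The $3k$ vertices of the paths therefore have $\bar a\ge M/3\ge1$. By (19), $M(M-3)\le3c(k-1)$, which is the first claim.

For the consequence, note that $2\le c+1\le\eta^2\delta/2\le\eta\delta/4$. Hence $M\ge2\eta\delta-2(c+1)\ge\frac32\eta\delta$ and $M-3\ge\frac98\eta\delta$. So $M(M-3)>\frac32\eta^2\delta^2>3c\delta$, and $k=\delta$. ∎

## 6. The bound in Theorem 4

Let $G$ be $d$-regular and positively curved, with $k\le3$. We show that $d\le8$.

For $u\in S$ put $\omega_u=\sum_{v\in P_u\cup Q_u}1/a(v)$. Then $\sum_{u\in S}\omega_u=|X_1|+|Y_1|$. Fix $u$ with $\omega_u$ maximal and drop the subscript $u$. In this section, let $x\in P$ and $y\in Q$ minimize $a$ on $P$ and $Q$, and put $A=a(x)$, $B=a(y)$. We may assume $A\le B\le3$.

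By (6), the integers $d\,LF(x)$, $d\,LF(u)$, $d\,LF(y)$ are strictly decreasing. So the first and last differ by at least 2, which means
$$|N(x)\cap X_2|+|N(y)\cap Y_2|\le A+B-2 .$$
Now $|X_1|\ge d+1-A-|N(x)\cap X_2|$, and similarly for $Y_1$. Hence
$$3\omega\ge|X_1|+|Y_1|\ge2d+4-2(A+B). \tag{20}$$

Let $P'\subseteq P$ and $Q'\subseteq Q$ consist of the vertices with $a=1$, and let $p',q'$ be their sizes. Define
$$f=\begin{cases}-1&\text{on }X\setminus P,\\ 0&\text{on }P\cup(S\setminus\{u\}),\\ 1&\text{on }\{u\}\cup(Y\setminus Q'),\\ 2&\text{on }Q'.\end{cases}$$
This function is 1-Lipschitz. The vertex $x$ has at least $d-A-p+1$ neighbours in $X\setminus P$, so $d\,Lf(x)\le A+p-d$. Also $d\,Lf(u)=q'+q-d$. Since $\kappa(x,u)>0$, we get the first of the following inequalities, and the second is symmetric:
$$q'\le A-1+p-q,\qquad p'\le B-1+q-p. \tag{21}$$
In particular $p'+q'\le A+B-2$. Note that $p'\ge1$ exactly when $A=1$, and $q'\ge1$ exactly when $B=1$. So $(A,B)\ne(1,1)$. We apply (20) in the other cases.

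- If $(A,B)=(1,2)$, then $p'=1$ and $\omega\le(d+1)/2$, so $d\le7$.
- If $A=B\in\{2,3\}$, then $\omega\le d/A$, so $d\le8$.
- If $A\le2$ and $B=3$, then $p+q\le d$ and $p-q\le2-p'$ give
$$\omega\le\frac{p+p'}2+\frac q3\le\frac{5d+2+5p'}{12}.$$
 For $A=2$ we have $p'=0$, so $3d\le26$. For $A=1$ we have $p'\le2$ and $3d\le18+5p'$. Thus $d\le8$ unless $d=9$ and $p'=2$. In that case (21) forces $p=q\le4$, so $3\omega\le13$, whereas (20) requires $3\omega\ge14$. ∎

## 7. Proof of Theorem 5

If $G$ has diameter 2, it is strongly regular, and $k=d$ by Brouwer and Mesner [6]. Otherwise take a geodesic $v_0v_1v_2v_3$. The sets $N(v_1)\cap N[v_0]$ and $N(v_1)\cap N(v_3)$ are disjoint, so
$$d\ge\alpha+\beta+1.$$

Suppose $k\le d-1$. We count quadrangles through a vertex of the cut, in the spirit of [7]. Among all minimum cuts, choose $S$ to span as many edges as possible. Choose $u\in S$ with $s=a(u)$ minimal, drop the subscript from $P_u,Q_u,p_u,q_u$, and assume $p\le q$. Put
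$$n=p+q=d-s,\qquad r=\alpha+1-s,\qquad t=n-\beta\ge r .$$
For $w\in S\setminus\{u\}$ let $i_w=|N(w)\cap P|$ and $j_w=|N(w)\cap Q|$. Put
$$T=\sum_w(i_w+j_w)=\sum_{v\in P\cup Q}(a(v)-1).$$

There are at most $\alpha s+\beta(k-1-s)$ paths of length 2 from $u$ to $S\setminus\{u\}$. At least $s(s-1)$ of them have their middle vertex in $S$, and exactly $T$ do not. Hence
$$T\le\beta(n-2)+sr. \tag{22}$$
Any two vertices have at most $\beta$ common neighbours. A pair in $P\times Q$ has exactly $\beta$, all in $S$. Therefore
$$i_w+j_w\le\beta,\qquad\sum_w i_wj_w=pq(\beta-1),\qquad\sum_w i_w(i_w-1)\le p(p-1)(\beta-1). \tag{23}$$

**Case 1: $p\ge2$.** We claim that
$$T\ge(\beta-1)(n+t),\quad\text{with strict inequality if }\beta=2. \tag{24}$$

Suppose $2p\ge\beta$. Since $4i_wj_w\le\beta(i_w+j_w)$, we have $T\ge4pq(\beta-1)/\beta$. Now (24) follows from the identity $4pq-\beta(n+t)=(2p-\beta)(2q-\beta)$.

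Suppose $2p<\beta$. For integers $i,j\ge0$ with $i+j\le\beta$ we have
$$j(2i-p)\le pi+(\beta-2p)\frac{i(i-1)}{p-1}. \tag{25}$$
This is trivial if $2i\le p$. Otherwise it follows from $j\le(2p-i)+(\beta-2p)$ and the two inequalities
$$(2p-i)(2i-p)\le pi,\qquad 2i-p\le\frac{i(i-1)}{p-1}.$$
These are equivalent to $(p-i)^2\ge0$ and $(p-i)(p-i-1)\ge0$. Summing (25) over $w$ and using (23) gives $2pq(\beta-1)\le pT+(\beta-2p)p(\beta-1)$, which is (24).

We also have $T\ge(\beta-1)n$, because $a\ge\beta$ on $P\cup Q$. Writing $t^+=\max\{t,0\}$, we get from (22) and (24) that
$$sr\ge\beta-t+(\beta-1)t^+\ge\beta+(\beta-2)t^+>0 .$$
So $t\ge r\ge1$, and $sr\ge\beta+(\beta-2)r$, strictly if $\beta=2$. On the other hand, $\alpha\le\beta$ gives
$$sr\le(\beta+1-r)r=(\beta-2)r+r(3-r)\le(\beta-2)r+2 .$$
This is a contradiction.

**Case 2: $P=\{x\}$.** By (23),
$$a(x)-1=\sum_w i_w\ge q,\qquad \sum_wj_w\ge\sum_wi_wj_w=q(\beta-1). \tag{26}$$
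So $T\ge\beta q=\beta(n-1)$. By (22), $sr>0$, and hence $s\le\alpha$.

Since $k<d$, we have $X\ne\{x\}$. So $(S\setminus\{u\})\cup\{x\}$ is also a minimum cut, and the choice of $S$ gives $s\ge a(x)-1$. Thus
$$s\ge a(x)-1\ge q=d-1-s\ge\alpha+\beta-s\ge\beta\ge\alpha\ge s .$$
All these numbers are therefore equal. Then $r=1$, and equality holds in (22) and (26).

Equality in (22) means that $k=d-1=2\beta$ and that every $w\in S\setminus\{u\}$ has $\beta$ common neighbours with $u$. Equality in (26) shows that each of the $\beta-1$ vertices $w\in S\setminus S_x$ has $i_w=j_w=0$. Each such $w$ is therefore adjacent to all $\beta$ vertices of $S_u$. In particular it is not in $S_u$, so $S_u\subseteq S_x$.

Two vertices of $S_u$ now have as common neighbours $u$, $x$ and all of $S\setminus S_x$. These are $\beta+1$ vertices, a contradiction. ∎

## 8. Sharpness

All graphs in this section have diameter 2. For non-adjacent $v,w$ in such a graph, (6) says that $2\kappa(v,w)$ is the infimum of
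$$J(f)=\frac1{d_v}\sum_{z\sim v}f(z)+\frac1{d_w}\sum_{z\sim w}(2-f(z))$$
over 1-Lipschitz $f$ with $f(v)=0$ and $f(w)=2$. Such an $f$ takes values in $[0,2]$, so every summand is non-negative. It equals 1 on common neighbours of $v$ and $w$. Hence
$$2\kappa(v,w)\ge|N(v)\cap N(w)|\Big(\frac1{d_v}+\frac1{d_w}\Big). \tag{27}$$

### 8.1 Theorem 1

Take cliques $X$ and $Y$ of sizes $D-k$ and $D-b$, and an independent set $S$ of size $k$. Join $X$ completely to $S$. Join each vertex of $Y$ to $b$ vertices of $S$, running through $S$ cyclically, so that the numbers $q_u$ differ by at most 1.

Since $b(D-b)\ge k(k-1)$, every $q_u$ is at least $k-1$. Vertices of $X\cup Y$ have degree $\delta$, and $d_u=D-k+q_u\ge\delta$ for $u\in S$. So
$$\Delta=D-k+\lceil b(D-b)/k\rceil,$$
which is the least value allowed by (4).

Since $D-b\ge k$, we also have $q_u\ge b$. Hall's theorem then gives a matching $u\mapsto y_u$ of $S$ into $Y$. As $|X|\ge k$, there are $k$ disjoint paths $x_u\,u\,y_u$ from $X$ to $Y$. Each of them dominates the graph, and one survives the deletion of any $k-1$ vertices. So the connectivity is $k$, and Lemma 6 gives $2R\le k+b$.

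It remains to show $2R\ge k+b$. For $b=k$ this follows from (27). Let $b<k$, so that $k\ge2$ and $k+b\le\delta$. We check $J(f)\ge(k+b)/\delta$ for the three types of non-adjacent pairs.

*Type 1: $v\in X$, $w\in Y$.* Each $u\in S_w$ contributes 2 to $\delta J(f)$. Each $u\in S\setminus S_w$, together with $y_u$, contributes $f(u)+2-f(y_u)\ge1$. The total is at least $k+b$.

*Type 2: $v,w\in S$.* Here $f=1$ on $X$. Let $\tau=\min_Yf\in[0,1]$, so that $\tau\le f\le\tau+1$ on $Y$. Then $J(f)\ge\tau+(1-\tau)=1$.

*Type 3: $v\in S$, $w\in Y$.* Here $f=1$ on $Q_v$. Let $\tau=\min_Xf\in[0,1]$, so that $f\le1+\tau$ on $S$. Then
$$J(f)\ge\frac{q_v+\tau|X|}{d_v}+\frac{q_v+(1-\tau)b}{\delta}.$$
The right side is affine in $\tau$, and it is at least 1 at $\tau=1$. At $\tau=0$ it is at least $(k+b)/\delta$, because either $q_v\ge k$, or $q_v=k-1\ge1$ and $d_v=\delta$. This completes the proof of Theorem 1.

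For $k\ge3$, $b=1$ and $\delta=k(k-1)$, this graph is regular and has $k=2R-1$. So the factor two for regular graphs cannot be increased.

Now let $D/2<k\le\delta$ with $k\delta$ even, and let $H$ be a $(2k-\delta-2)$-regular graph on $k$ vertices. Then $2K_{D-k}\vee H$ is $\delta$-regular on $2D-k$ vertices, so non-adjacent vertices have at least $k$ common neighbours. By (27) it has $R\ge k$. It has a cut of size $k$, so it attains (1).

### 8.2 Theorems 2 and 3

Fix $\theta\in(0,1)$. Let $|X|=|Y|=n$ and $|S|=k=\lfloor\sqrt n\rfloor$. Put no edges between $X$ and $Y$, and make every other pair an edge independently with probability $\theta$. By the Chernoff and union bounds, the following hold with probability tending to 1, as do their analogues for $Y$.

1. Each vertex of $X\cup S$ has $(1+o(1))\theta n$ neighbours in $X$, and any two have $(1+o(1))\theta^2n$ common neighbours in $X$.
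2. Each vertex has $(1+o(1))\theta k$ neighbours in $S$, and any two vertices have a common neighbour in $S$.
3. Any two disjoint $k$-subsets of $X$ are joined by an edge.

Such a graph has diameter 2. By property 1 its connectivity is $k$, and
$$\delta=(1+o(1))\theta n,\qquad \Delta=(2+o(1))\theta n,\qquad c=(2+o(1))\theta^2n,\qquad \rho=\theta+o(1).$$

By (27), non-adjacent pairs inside $X\cup S$ or inside $Y\cup S$ have curvature bounded away from 0. Now let $v\in X$ and $w\in Y$. By property 1 we can greedily match $S_v$ into $N(w)\cap Y$, and $S_w$ into $N(v)\cap X$. Each matching edge contributes at least $1/\max\{d_v,d_w\}$ to $J(f)$. Hence $R\ge(1-o(1))\theta k$.

Since $R\le k=o(D)$, the bound in Theorem 2(a) is at least $(1-o(1))k$. The bound in Theorem 2(b) is at least $(\frac14-o(1))k$. This completes the proof of Theorem 2.

Next let $vw$ be an edge, say inside $X\cup S$. By properties 1 and 3, all but $o(n)$ vertices of $N(v)\cap X$ can be paired with distinct equal or adjacent vertices of $N(w)\cap X$. So mass at least $\frac12-o(1)$ can be moved from $\mu_v^1$ to $\mu_w^1$ over distance at most 1, and the rest over distance at most 2. By (6),
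$$\kappa(v,w)\ge1-W(\mu_v^1,\mu_w^1)\ge-\tfrac12-o(1).$$
Since $c/\delta\to2\theta$ and $k/\delta\to0$, taking $\theta$ small completes the proof of Theorem 3.

### 8.3 Theorem 4

Let $d\ge9$ be odd. Take two cliques of size $d-1$, split into equal halves $X^1,X^2$ and $Y^1,Y^2$. Add four vertices $u_{ij}$ with $i,j\in\{1,2\}$, and join $u_{ij}$ to $X^i\cup Y^j$. Add the edges $u_{11}u_{22}$ and $u_{12}u_{21}$. The graph is $d$-regular, has diameter 2, and has a cut of size 4.

For an edge $vw$ of a $d$-regular graph,
$$d\,\kappa(v,w)=d+1-\min_\psi\sum_z\operatorname{dist}(z,\psi(z)),$$
where $\psi$ runs over the bijections $N(v)\setminus N[w]\to N(w)\setminus N[v]$ (see [1, Theorem 2.3]). So it suffices to find, for each edge, a bijection of cost at most $d$.

- An edge inside one of the two cliques has cost at most 4.
- The edge $u_{11}u_{22}$ has cost $d-1$, by mapping $X^1$ to $X^2$ and $Y^1$ to $Y^2$.
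- For an edge $xu_{11}$ with $x\in X^1$, the two sets are $X^2\cup\{u_{12}\}$ and $Y^1\cup\{u_{22}\}$, each of size $(d+1)/2$. Pairing $u_{22}$ with a vertex of $X^2$ gives cost at most $d$.

All other edges are symmetric to these. So the graph is positively curved, and $k=4$ by Section 6. ∎
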